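\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title[Pseudoconcavity and psef tangent bundles]
{Pseudoconcavity and compact K\"ahler manifolds \\ with pseudo-effective tangent bundle}
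\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Matsumura and Qing that a compact K\"ahler manifold with pseudo-effective tangent bundle is a smooth family of rationally connected manifolds over an \'etale quotient of a torus, and that this family is locally constant in the positively curved case. The fibration is obtained by integrating $1$-forms on the universal cover. Its fibers are compact because of a volume estimate for pseudoconcave manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler manifold with a semi-positive tangent bundle is expected to fiber over a flat manifold. This was proved for semi-positive bisectional curvature in \cite{HSW81, Mok88}, and for nef tangent bundles in \cite{DPS94}. Hosono, Iwai and Matsumura \cite{HIM22} treated projective manifolds with pseudo-effective tangent bundle, and Matsumura and Qing then removed the projectivity assumption. The aim of this paper is a simpler proof of their result.

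\begin{theo}[{\cite[Theorem 1.1]{MQ}}]\label{thm-main}
If the tangent bundle of a compact K\"ahler manifold $X$ is pseudo-effective, then there is a fibration $\phi\colon X\to Y$ such that$:$
\begin{itemize}
\item[(1)] $\phi$ is smooth.
\item[(2)] $Y$ has a finite \'etale cover which is a compact complex torus.
\item[(3)] The fiber $X_y$ is rationally connected for very general $y\in Y$.
\item[(4)] The tangent bundle of $X_y$ is pseudo-effective for very general $y\in Y$.
\end{itemize}
If $T_X$ carries a positively curved singular Hermitian metric, then in addition$:$
\begin{itemize}
\item[(5)] $\phi$ is locally constant, and hence locally trivial.
\end{itemize}
\end{theo}

\begin{rem}\label{rem-known}
We know of two earlier routes to (1)--(4). The proof in \cite{MQ} uses the Albanese map to reduce to the projective theorem of \cite{HIM22}. The reduction needs Campana's theorem on linear representations of fundamental groups of special manifolds \cite{Cam04}, Wu's numerical flatness theorem \cite{Wu22}, flat connections on numerically flat bundles, and the additivity of the augmented irregularity \cite{DPS94}. The second route, pointed out in \cite{MQ} and developed for singular varieties in \cite{MZa, MZb}, starts from an MRC fibration of $X$. It needs Ou's characterization of uniruled K\"ahler manifolds \cite{Ou} (see also \cite{CP}), a numerical flatness theorem, and a result such as \cite[Corollary 2.11]{Hor07} to make the fibration holomorphic. Assertion (5) is deduced in \cite{MQ} from a projectivity criterion \cite{CH} and a K\"ahler version of \cite[Lemma 3.1]{Mul}, which rests on Simpson's correspondence.

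None of these results is quoted in our proof, not even the projective case of Theorem \ref{thm-main}. Like both routes, we rely on the work of Uhlenbeck and Yau, and on \cite{GHS03, BDPP13} to produce rational curves on projective manifolds. The results we quote are stated in Subsection \ref{subsec-notation}.
\end{rem}

The proof exhibits $\pi_1(X)$ as a Bieberbach group, so it also gives the following consequence, first obtained in \cite{MQ}.

\begin{cor}
For $X$ as in Theorem \ref{thm-main}, the group $\pi_1(X)$ has an abelian subgroup of finite index.
\end{cor}

Here is the plan of the proof. Take a Hermitian flat subbundle $V\subset\Omega_X$ of maximal rank $r$. Its annihilator $F\subset T_X$ has only quotients of positive degree (Theorem \ref{thm-flat}). The parallel sections of $V$ integrate to a submersion $f\colon\wX\to\C^r$ on the universal cover, and the main difficulty is to show that $f$ is proper. For this we consider
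\[
Z=\{(x,x')\in\wX\times\wX \mid f(x)=f(x')\}/\pi_1(X).
\]
The diagonal is a copy of $X$ in $Z$ with normal bundle $F$, so it has a pseudoconcave neighborhood. The comparison principle for the Monge--Amp\`ere operator then bounds the volume of $Z$, and $Z$ is compact (Theorem \ref{thm-cpt}). The fibers of $f$ are thus compact and simply connected, hence rationally connected by induction, and $Y=\C^r/\pi_1(X)$.

The idea of studying the graph of a foliation near the diagonal comes from \cite{Bos01, BM16}, and it underlies \cite{Ou}. Those works bound the dimension of the Zariski closure of a germ. Here the graph is already closed in a covering of $X\times X$, which allows a much more elementary argument. Theorem \ref{thm-cpt} is a K\"ahler counterpart of the weak Lefschetz theorems of Napier and Ramachandran \cite{NR98}, with extremal functions in place of $L^2$ sections. The use of extremal functions to bound Monge--Amp\`ere masses on pseudoconcave spaces goes back to Dingoyan \cite{Din01}.

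\subsection{Notation and Conventions}\label{subsec-notation}

Manifolds are connected, and $dd^c=\frac{\sqrt{-1}}{\pi}\partial\dbar$. Subsheaves are coherent, Chern classes are real, and $\deg S=c_1(S)\cdot[\omega]^{n-1}$ on a compact K\"ahler manifold $(X,\omega)$ of dimension $n$. ``Very general'' means outside a countable union of proper closed analytic subsets. A fibration is a proper surjective holomorphic map whose fibers are connected. It is \textit{locally constant} if it has the form $(\widetilde Y\times L)/\pi_1(Y)\to Y$, where $\pi_1(Y)$ acts diagonally through a homomorphism $\pi_1(Y)\to\Aut(L)$.

A vector bundle $E$ on $X$ is \textit{pseudo-effective} if there are a K\"ahler form $\omega$ and singular Hermitian metrics on $\Sym^mE$, $m\geq1$, whose duals $|\cdot|_m$ make $\log|u|_m$ an $\omega$-psh function for all local holomorphic sections $u$ of $\Sym^mE^*$ (see \cite{MQ} and \cite[Proposition 2.4 (2)]{Mat23}). A large multiple of any other K\"ahler form then works as well. A singular metric on $E$ is \textit{positively curved} if $\log|u|$ is psh for all local holomorphic sections $u$ of $E^*$.

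We regard elements of $\Sym^mE^*$ as homogeneous polynomials on $E$. The seminorms $|\cdot|_m$ are locally bounded, and they are norms almost everywhere. Locally, after twisting by a potential of $\omega$, they are decreasing limits of smooth Griffiths semi-negative metrics, by convolution \cite[Proposition 3.1]{BP08}. Hence the induced seminorm on $(\Sym^mE^*)^{\otimes p}$, also written $|\cdot|_m$, has a $p\omega$-psh logarithm on the total space. We will combine this with the standard bound
\begin{equation}\label{eq-lelong}
\nu(T,x)\leq C_{X,\omega}\int_XT\wedge\omega^{n-1}
\end{equation}
for the Lelong numbers of a closed positive $(1,1)$-current $T$.

Besides textbook material, including the basic pluripotential theory of \cite{BT82}, we use the following results.
\begin{itemize}
\item[(A)] On a compact K\"ahler manifold, a stable bundle has a Hermitian--Einstein metric \cite{UY86}. If all non-zero subsheaves of $E^*$ have negative degree, then $E$ has a smooth metric whose mean curvature $\sqrt{-1}\Lambda_\omega\Theta$ is positive definite. This is \cite[Theorem 1.4]{LZZ}, proved by the continuity method of \cite{UY86}.

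\item[(B)] Let $T$ be a closed positive $(1,1)$-current on a compact K\"ahler manifold $(P,\omega_P)$. For every $\varepsilon>0$, its class contains a current $\geq-\varepsilon\omega_P$ with analytic singularities whose Lelong numbers do not exceed those of $T$. If $\nu(T,\cdot)<c$ everywhere, its class contains a smooth form $\geq-Cc\,\omega_P$, where $C$ depends only on $(P,\omega_P)$ \cite{Dem92}.

\item[(C)] A smooth projective base of the MRC fibration of a projective manifold has pseudo-effective canonical bundle \cite{GHS03, BDPP13}.

\item[(D)] A bundle $E$ on a projective manifold is pseudo-effective if, for every $\varepsilon>0$, the line bundle $\OO_{\mathbb P(E)}(1)$ has a singular metric with curvature $\geq-\varepsilon\omega_{\mathbb P(E)}$ whose locus of positive Lelong numbers does not dominate the base \cite[Proposition 2.4]{Mat23}. This serves only to pass from ``almost every'' to ``very general''.

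\item[(E)] For a compact K\"ahler manifold $X$, the kernel of the natural homomorphism $\Aut^0(X)\to\Alb(X)$ has finitely many connected components \cite{Fuj78, Lie78}. This is used only for (5).
\end{itemize}

\section{Proof of the main result}

The first lemma collects what we need about pseudo-effective bundles. Its statements are known. The argument for (1) follows \cite[Lemma 3.2]{HIM22}, the contraction in (2) is used in \cite{DPS94, HIM22}, and (3) is a special case of \cite{Wu22}, for which we give a short proof by Hadamard's inequality.

\begin{lemm}\label{lemm-psef}
Let $E$ be a pseudo-effective vector bundle on a compact K\"ahler manifold $(X,\omega)$, and let $S\subset E^*$ be a subsheaf of rank $p>0$. Then $\deg S\leq0$. If $\deg S=0$ and $S$ is either locally free or saturated, then$:$
\begin{itemize}
\item[(1)] $S$ is a subbundle and $c_1(S)=0$.
\item[(2)] The annihilator $F\subset E$ of $S$ is pseudo-effective.
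\item[(3)] If $S$ is stable, then it is Hermitian flat.
\end{itemize}
\end{lemm}

\begin{proof}
Let $\alpha$ be the image in $\Lambda^pE^*$ of a local frame of $\det S$. It is a multilinear function of $p$ vectors of $E$, so its $m$-th power is a section of $(\Sym^mE^*)^{\otimes p}$. The local expressions $\frac1m(p\omega+dd^c\log|\alpha^m|_m)$ define a closed positive current in the class $\frac pm[\omega]-c_1(S)$. Its mass is $\frac pm[\omega]^n-\deg S$, and therefore $\deg S\leq0$.

\smallskip
(1) If $\deg S=0$, these masses tend to zero. Hence $c_1(S)=0$, and the Lelong numbers tend to zero by \eqref{eq-lelong}. At a zero of $\alpha$ they would be at least $1$, so $\alpha$ vanishes nowhere. For locally free $S$, this says that $S$ is a subbundle. For saturated $S$, the decomposable $p$-vector $\alpha$ defines a subbundle which agrees with $S$ generically, and hence everywhere.

\smallskip
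(2) Since $c_1(S)=0$, we can choose the frames $\alpha$ so that their transition functions are constants of modulus one. The multilinear map
\[
\iota(v_0,\dots,v_p)=\sum_{i=0}^p(-1)^i\alpha(v_0,\dots,\widehat{v_i},\dots,v_p)\,v_i
\]
sends $E_x^{p+1}$ onto $F_x$. Thus $Q\mapsto Q\circ\iota$ locally embeds $\Sym^mF^*$ in $(\Sym^mE^*)^{\otimes(p+1)}$. The induced metrics do not depend on the frame, and they satisfy the definition of pseudo-effectivity with the form $(p+1)\omega$.

\smallskip
(3) Let $P\to X$ be the bundle of lines in $S$, and put $\zeta=c_1(\OO_P(1))$. The weight $v\mapsto\frac1m\log|v^m|_m$ defines a closed positive current $T_m$ on $P$ in the class $\zeta+\frac1m[\omega]$. We claim that its Lelong numbers tend to zero uniformly.

Suppose that $T_m$ has Lelong number at least $c\in(0,1]$ at some point. Choose coordinates $z$ on $X$ and a frame $e_1,\dots,e_p$ of $S$ such that this point is the line $\C e_1$ over $z=0$. Near $(z,w)=0$ we have
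\[
\big|(e_1+w_2e_2+\dots+w_pe_p)^m\big|_m=O\big((|z|+|w|)^{cm}\big).
\]
Cauchy's formula on the torus $|w_2|=\dots=|w_p|=|z|$ gives
\[
\big|e_1^{m-|I|}e_2^{i_2}\cdots e_p^{i_p}\big|_m=O\big(|z|^{cm-|I|}\big),\qquad I=(i_2,\dots,i_p).
\]
These monomials form a frame of $\Sym^mS$, whose rank $N$ is at most $(m+1)^{p-1}$. All of them have bounded norm, and at least $(cm/2)^{p-1}/(p-1)!$ of them have $|I|\leq cm/2$. By Hadamard's inequality, the logarithm of the norm of their exterior product has Lelong number at least $(cm/2)^p/(p-1)!$ at $z=0$. This function is an $N\omega$-psh weight on $\det\Sym^mS$, so it defines a positive current in the class $N[\omega]$. By \eqref{eq-lelong}, we get $(cm)^p\leq Cm^{p-1}$ with $C$ independent of $m$ and of the point. This proves the claim.

By (B), the class $\zeta$ is nef. By (A), the bundle $S$ has a metric with $\Lambda_\omega\Theta=0$, which is flat if $n=1$. If $n\geq2$, then $\|\Theta\|^2_{L^2}$ is a positive multiple of
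\[
c_2(S)\cdot[\omega]^{n-2}=-\zeta^{p+1}\cdot[\omega]^{n-2}\leq0
\]
(see \cite[Chapter IV, \S4]{Kob87}), so again $\Theta=0$.
\end{proof}

We next separate the flat and the positive directions of $T_X$. Recall two facts from Hodge theory with values in a Hermitian flat bundle $U$ on a compact K\"ahler manifold. First, holomorphic $U$-valued forms are closed; in particular, holomorphic sections are parallel. Second, harmonic $U$-valued $(0,1)$-forms are conjugates of holomorphic $U^*$-valued $1$-forms. For a related Hermitian flatness statement, about tangent bundles of foliations, see \cite[Theorem 1.1]{DPPT}.

\begin{theo}\label{thm-flat}
Let $(X,\omega)$ be a compact K\"ahler manifold such that $T_X$ is pseudo-effective. Among the subbundles of $\Omega_X$ which admit a flat Hermitian metric, let $V$ be one of maximal rank $r\geq0$. Then the annihilator $F\subset T_X$ of $V$ is pseudo-effective, and every non-zero subsheaf of $F^*=\Omega_X/V$ has negative degree.
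\end{theo}

\begin{proof}
The first assertion is Lemma \ref{lemm-psef} (2). The inclusion $V\subset\Omega_X$ is a holomorphic $V^*$-valued $1$-form, hence closed. So the local parallel unitary frames of $V$ have the form $dt_1,\dots,dt_r$ for holomorphic functions $t_i$.

We first observe that every morphism $U^*\to\Omega_X$, with $U$ Hermitian flat, takes values in $V$. Indeed, the kernel of $V\oplus U^*\to\Omega_X$ is saturated, and it has degree $\geq0$ by Lemma \ref{lemm-psef}. By the Chern--Weil formula it is a parallel direct summand (see \cite[Chapter V, \S8]{Kob87}). The image is therefore Hermitian flat, and it is a subbundle by Lemma \ref{lemm-psef} (1). It contains $V$, so it equals $V$. Since holomorphic sections of $V\otimes U$ are parallel, we conclude:
\begin{itemize}
\item[$(*)$] Every holomorphic $U$-valued $1$-form is locally $\sum_i dt_i\otimes u_i$ with parallel sections $u_i$ of $U$.
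\end{itemize}

Suppose that $F^*$ has a non-zero subsheaf of degree $\geq0$, and take a saturated one $W$ of minimal rank. By Lemma \ref{lemm-psef} applied to $F$, it is a subbundle of degree zero. It is stable by minimality, hence Hermitian flat. Its preimage $V'\subset\Omega_X$ is an extension
\[
0\longrightarrow V\longrightarrow V'\longrightarrow W\longrightarrow0.
\]
It suffices to split this sequence, since $V'$ then contradicts the maximality of $V$. We may assume $r>0$.

Choose a smooth splitting $\beta\colon W\to V'$ such that $\dbar\beta$ is the harmonic representative of the extension class in $H^1(X,W^*\otimes V)$. Regard $\beta$ as a $W^*$-valued $(1,0)$-form. By $(*)$,
\[
\gamma:=\dbar\beta=\sum_{i,j=1}^r d\bar t_i\wedge dt_j\otimes c_{ij}
\]
with parallel local sections $c_{ij}$ of $W^*$. Let $\star$ be the conjugate-linear Hodge star in the variables $t_1,\dots,t_r$ for the metric $\theta=\sqrt{-1}\sum dt_i\wedge d\bar t_i$. Then $\star\gamma$ is a $W$-valued $(r-1,r-1)$-form. It is globally defined because the changes of frame are unitary, and it is closed because its coefficients are parallel. Stokes' theorem, applied to an $(n,n-1)$-form, gives
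\[
0=\int_Xd\big(\beta\wedge\star\gamma\wedge\omega^{n-r}\big)=\int_X|\gamma|^2_\theta\,\frac{\theta^r}{r!}\wedge\omega^{n-r}.
\]
Since $\theta^r\wedge\omega^{n-r}$ is a volume form, we get $\gamma=0$. So the splitting $\beta$ is holomorphic.
\end{proof}

The following compactness criterion is the key step. It does not involve pseudo-effectivity.

\begin{theo}\label{thm-cpt}
Let $M$ be an unramified covering of a compact K\"ahler manifold, and let $Z\subset M$ be a connected closed complex submanifold. Assume that $Z$ contains a compact complex submanifold $\Delta$, with $0<\dim\Delta<\dim Z$, whose normal bundle $N_{\Delta/Z}$ has a metric of positive mean curvature. Then $Z$ is compact.
\end{theo}

\begin{proof}
Let $\omega$ be the pull-back of the K\"ahler form, and put $k=\dim Z$. By Lelong's inequality, the volume of $Z$ in a ball of $M$ of fixed radius centered on $Z$ has a uniform positive lower bound. Since $M$ is complete, it suffices to prove that $\int_Z\omega^k<\infty$.

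\step{Step 1. There are non-empty open sets $D\Subset D'\subset Z$ and a constant $C$ such that}
\begin{equation}\label{eq-harnack}
\sup_{D'}u\leq\sup_Du+C\quad\text{for every $\omega$-psh function $u$ on $Z$.}
\end{equation}

This is a form of the classical concavity of tubular neighborhoods (cf.\ \cite{Sch73}). Let $\delta$ be the distance to $\Delta$ for a Hermitian metric on $Z$ which induces the given metric on $N_{\Delta/Z}$. In coordinates $(z,w)$ with $\Delta=\{w=0\}$, we have $\delta(z,w)=(1+o(1))|w|_z$ as $w\to0$, locally uniformly in $z$. Here $|\cdot|_z$ is the norm on the normal space at $z$. By a disc we mean a holomorphic map from the closed unit disc into a coordinate ball of $Z$.

We claim that every point $x\notin\Delta$ close enough to $\Delta$ is the center of a disc on whose boundary $\delta<\delta(x)$. Otherwise there are counterexamples $x_j=(z_j,w_j)$ converging to the origin of such a chart, with $w_j/|w_j|_0$ converging to a unit vector $v$. As the mean curvature is positive, there is a tangent vector $\xi$ of $\Delta$ with $a:=\langle\Theta(\xi,\bar\xi)v,v\rangle>0$. Using a normal frame, extend $v$ to a holomorphic section $v(\tau)$ along the line $z=\tau\xi$ such that
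\[
|v(\tau)|^2_{\tau\xi}=1-a|\tau|^2+O(|\tau|^3).
\]
After shrinking $\xi$, this section is defined for $|\tau|\leq1$ and has norm $<1$ for $|\tau|=1$. The discs
\[
\tau\longmapsto\big(z_j+\tau\xi,\ w_j+|w_j|_0\,(v(\tau)-v)\big)
\]
have centers $x_j$, and on their boundaries $\delta/\delta(x_j)$ converges uniformly to $|v(\tau)|_{\tau\xi}<1$. This contradiction proves the claim.

Put $D=\{\delta<\varepsilon\}$ for a small $\varepsilon>0$. Every point of the compact set $\overline D$ is the center of a (possibly constant) disc with boundary in $D$. Small translates of these discs still have boundary in $D$, and the centers of the small translates of finitely many of them cover a neighborhood $D'$ of $\overline D$. Now \eqref{eq-harnack} follows from the sub-mean value inequality, applied to $u$ plus a local potential of $\omega$.

\step{Step 2. There is a continuous $\omega$-psh exhaustion function $\rho\geq0$ on $Z$ with $\rho|_D=0$.}

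On the compact manifold covered by $M$, take a partition of unity subordinate to a finite cover by small balls. Lift it to a partition of unity $(\chi_j)$ on $M$, indexed by the sheets over these balls. Fix $o\in M$ and put $\rho_0=\sum_j\dist(o,\supp\chi_j)\chi_j$. For $x\in\supp\chi_j$, the coefficient of $\chi_j$ differs from $\dist(o,x)$ by a uniformly bounded amount. Hence $\rho_0$ is an exhaustion, and $dd^c\rho_0$ is bounded because $\sum_jdd^c\chi_j=0$. We take $\rho=\max(b\rho_0-1,0)|_Z$ for a small $b>0$.

\step{Step 3. The volume of $Z$ is finite.}

For $s\geq1$, let $u_s$ be the upper semicontinuous regularization of
\[
\sup\{u \mid u\text{ is $\omega$-psh on }Z,\ \ u\leq\rho+s\text{ on }Z,\ \ u\leq0\text{ on }D\}.
\]
This function is $\omega$-psh, it vanishes on $D$, and $\rho\leq u_s\leq\rho+s$. By \eqref{eq-harnack} we have $0\leq u_s\leq C$ on $D'$. So the Chern--Levine--Nirenberg inequality bounds the mass of $(\omega+dd^cu_s)^k$ on $\overline D$ by a constant $C'$ independent of $s$. By balayage on small balls, this measure vanishes on the open set $\{u_s<\rho+s\}\setminus\overline D$, and in particular on $\{u_s<s\}\setminus\overline D$. The set $\{u_s<s\}\subset\{\rho<s\}$ is relatively compact. The comparison principle for the $\omega$-psh functions $u_s$ and $s$ therefore gives
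\begin{equation}\label{eq-vol}
\int_{\{u_s<s\}}\omega^k\leq\int_{\{u_s<s\}}(\omega+dd^cu_s)^k\leq C'.
\end{equation}
(The usual proof applies on $Z$. For $s'<s$, the function $\max(u_s,s')$ equals $u_s$ outside a compact set, and their Monge--Amp\`ere measures agree on $\{u_s>s'\}$. By Stokes' theorem they have equal masses on $\{u_s\leq s'\}$. Then let $s'\to s$.)

The functions $u_s/s$ are $(\omega/s)$-psh and lie between $0$ and $1+\rho/s$. Along a sequence $s_j\to\infty$, they converge almost everywhere to a psh function $u\leq1$ which vanishes on $D$. As $Z$ is connected, the maximum principle shows that $u<1$ everywhere. Hence almost every point of $Z$ lies in $\{u_{s_j}<s_j\}$ for all large $j$. Fatou's lemma and \eqref{eq-vol} yield $\int_Z\omega^k\leq C'$.
\end{proof}

It remains to put Theorems \ref{thm-flat} and \ref{thm-cpt} together.

\begin{proof}[Proof of Theorem \ref{thm-main}]
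We prove (1)--(4), together with the projectivity of all fibers, by induction on $n=\dim X$. The case $n=0$ is trivial. A fibration is surjective on fundamental groups, and an \'etale quotient of a positive-dimensional torus is not simply connected. So the induction hypothesis implies:
\begin{itemize}
\item[$(**)$] A simply connected compact K\"ahler manifold of dimension $<n$ with pseudo-effective tangent bundle is projective and rationally connected.
\end{itemize}
Let $V$, $F$ and $r$ be as in Theorem \ref{thm-flat}.

\step{Step 1. The case $r=0$.}
Here all non-zero subsheaves of $\Omega_X$ have negative degree, and dually all non-zero torsion-free quotients of $T_X$ have positive degree. Thus every morphism $T_X\to\Omega_X$ vanishes. So $H^0(X,\Omega_X^2)=0$, and $X$ is projective by Kodaira's theorem. Let $X\dashrightarrow B$ be an MRC fibration with $B$ smooth and projective. The pull-back of $\Omega_B$ extends to a subsheaf of $\Omega_X$, which has degree $\geq0$ by (C). Hence $B$ is a point, and the theorem holds with $Y$ a point. From now on we assume $r>0$.

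\step{Step 2. A proper map $\wX\to\C^r$.}
Put $\Gamma=\pi_1(X)$. On $\wX$, a parallel unitary frame $dt_1,\dots,dt_r$ of $V$ exists globally. It defines a holomorphic submersion
\[
f=(t_1,\dots,t_r)\colon\wX\to\C^r,
\]
which is equivariant for an action of $\Gamma$ on $\C^r$ by unitary affine maps. The kernel of $df$ is the pull-back of $F$. Write $L_t=f^{-1}(t)$.

The group $\Gamma$ acts by isometries on both sides, and cocompactly on $\wX$. Hence the lifts of constant vector fields which are orthogonal to the fibers are bounded, and thus complete. As in Ehresmann's theorem, their flows give a diffeomorphism $\wX\cong\C^r\times L_0$ over $\C^r$. In particular, every $L_t$ is connected and simply connected.

It follows that $Z=(\wX\times_{\C^r}\wX)/\Gamma$ is a connected closed submanifold of $M=(\wX\times\wX)/\Gamma$, where $\Gamma$ acts diagonally. The manifold $M$ is a covering of $X\times X$, and the diagonal $\Delta\cong X$ has normal bundle $F$ in $Z$. If $F=0$, then $Z=\Delta$. Otherwise $F$ has a metric of positive mean curvature by Theorem \ref{thm-flat} and (A), and Theorem \ref{thm-cpt} applies. In both cases $Z$ is compact. The fibers of the first projection $Z\to X$ are the manifolds $L_t$. So these are compact, and $f$ is proper.

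\step{Step 3. Proof of $(1)$ and $(2)$.}
The bundle $F$ is pseudo-effective. By Fubini's theorem, for almost every $t$, the seminorms on all the bundles $\Sym^mF^*$ pull back to norms almost everywhere on $L_t$. For such $t$, the bundle $T_{L_t}$ is pseudo-effective. Then $L_t$ is projective and rationally connected by $(**)$, so $h^{p,0}(L_t)=0$ for $p>0$. Hodge numbers are constant in a smooth family of compact K\"ahler manifolds. Therefore every $L_t$ is projective and has $\chi(\OO_{L_t})=1$.

Since $f$ is proper and surjective, $\Gamma$ acts properly discontinuously on $\C^r$. The stabilizer of a point $t$ is a finite group acting freely on $L_t$, so its order divides $\chi(\OO_{L_t})=1$. Thus $Y:=\C^r/\Gamma$ is a compact flat K\"ahler manifold, and $f$ descends to a smooth fibration $\phi\colon X\to Y$ with fibers $L_t$ and with $T_{X/Y}=F$. By Bieberbach's theorem, the translations in $\Gamma$ form a lattice $\Lambda$ of finite index. Hence the torus $A=\C^r/\Lambda$ is a finite \'etale cover of $Y$.

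\step{Step 4. Proof of $(3)$ and $(4)$.}
We have just proved these for almost every fiber, and we now improve this to very general fibers. We may assume $F\neq0$. On the bundle $\mathbb P(F)$ of lines in $F^*$, the weight $\frac1m\log|v^m|_m$ defines a metric on $\OO(1)$ with curvature $\geq-\omega/m$. It is finite over every point of $X$ at which $|\cdot|_m$ is a norm. By (B), we obtain metrics with analytic singularities and curvature $\geq-\varepsilon_m\omega_{\mathbb P(F)}$, where $\varepsilon_m\to0$, whose polar sets project onto proper analytic subsets $\Sigma_m\subset X$.

Each set $\{y\in Y\mid X_y\subset\Sigma_m\}$ is a proper analytic subset of $Y$. For $y$ outside their union, all these metrics restrict to $\mathbb P(T_{X_y})$, with poles which do not dominate $X_y$. As $X_y$ is projective, $T_{X_y}$ is pseudo-effective by (D). Then $X_y$ is rationally connected by $(**)$. This completes the induction.

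\step{Step 5. Proof of $(5)$.}
Assume that $T_X$ is positively curved. We will lift the constant vector fields of $\C^r$ to commuting holomorphic vector fields. Put $X'=\wX/\Lambda$, and pull the dual metric back to $\Omega_{X'}$. The map $X'\to A$ is an isomorphism on fundamental groups, so it is the Albanese map.

We first construct lifts, by an argument going back to \cite[Proposition 5.2]{Hos17} and \cite{HIM22}. Let $\alpha\neq0$ be a holomorphic $1$-form on $X'$. The function $|\alpha|^2$ is psh, hence a positive constant. So for every local holomorphic $1$-form $u$ and every $c\in\C$, the function
\[
|u+c\alpha|^2-|c|^2|\alpha|^2=|u|^2+2\operatorname{Re}\big(\bar c\,\langle u,\alpha\rangle\big)
\]
is psh. Letting $c\to\infty$ along rays, we find $\partial\dbar\langle u,\alpha\rangle=0$ in the sense of distributions. The same holds for $z_1u$, where $z_1$ is a local coordinate. Hence $dz_1\wedge\dbar\langle u,\alpha\rangle=0$, and so $\dbar\langle u,\alpha\rangle=0$. Thus $u\mapsto\langle u,\alpha\rangle$ defines a holomorphic vector field on $X'$ whose pairing with $\alpha$ is non-zero. Since $\alpha$ was arbitrary, the homomorphism $G:=\Aut^0(X')\to A$ is surjective.

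The finite group $H=\Gamma/\Lambda$ acts on $X'$, and the Lie group $GH\subset\Aut(X')$ has finitely many components. Let $K\supset H$ be a maximal compact subgroup of $GH$. Then $K^0\subset G$ is a homotopy equivalence. By (E), the image of $\pi_1(K^0)=\pi_1(G)$ in $\pi_1(A)$ has finite index, so $K^0\to A$ is surjective. The Lie algebra of $K$ is $\mathfrak k=\mathfrak z\oplus[\mathfrak k,\mathfrak k]$, where $\mathfrak z$ is its center. Hence $\mathfrak z$ maps onto the Lie algebra $\C^r$ of $A$. Therefore
\[
\mathfrak a:=\mathfrak z+\sqrt{-1}\,\mathfrak z\subset H^0(X',T_{X'})
\]
is an $H$-stable abelian complex Lie algebra which maps onto $\C^r$. By averaging, choose an $H$-equivariant complex linear section $\C^r\to\mathfrak a$.

The flows of these commuting vector fields define a holomorphic action of $\C^r$ on $\wX$ with $f(t\cdot x)=t+f(x)$. So $(t,x)\mapsto t\cdot x$ is a biholomorphism $\C^r\times L_0\to\wX$ over $\C^r$. By the equivariance of the section, $\Gamma$ permutes the orbits $\C^r\times\{x\}$. Hence $\Gamma$ acts diagonally on $\C^r\times L_0$, and $\phi$ is locally constant.
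\end{proof}

\end{document}
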